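\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\it proof}\hspace{0.3cm}}{\hfill $q.e.d.$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\hspace{0.3cm}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hg}{\hat{\mathfrak{g}}}

\begin{document}

\begin{center}
{\bf\LARGE Recovering an equifocal family\\[2mm] from one focal manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\vspace{-0.6cm}
\begin{quote}
\small By a theorem of Br\"uck, an equifocal submanifold of a simply connected
symmetric space of compact type is a partial tube around each of its focal
manifolds, and the fibres are orbits of a polar group built from the ambient
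curvature. We give a short proof by a dimension count and the recurrence of a
single geodesic. We also prove the accompanying characterization of focal
manifolds without the theory of holonomy systems.
\end{quote}

\section{Introduction}

Near a singular orbit of a compact group of isometries, every orbit is a
partial tube whose fibre is an orbit of the slice representation. Equifocal
submanifolds, introduced by Terng and Thorbergsson \cite{TT}, generalize the
principal orbits of hyperpolar actions, but they come without a group. Br\"uck
\cite{Br} discovered that the ambient curvature provides a substitute for the
slice representation. The purpose of this note is a simpler proof of her result.

Let $M$ be a submanifold of a symmetric space $N$, with normal bundle $\bot M$
and normal exponential map $\exp^{\bot}$. The {\it multiplicity} of
$\rho\in\bot M$ is $m(\rho):=\dim\ker\exp^{\bot}_{\ast|\rho}$. One calls $M$
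{\it equifocal} if each normal space is tangent to a flat ({\it abelian} normal
bundle), the normal holonomy is trivial ({\it globally flat} normal bundle), and
$m$ is constant along parallel normal fields.

Let $N$ be simply connected and of compact type, with the metric given by the
Killing form. Let $\tM\subset N$ be an equifocal submanifold. As in \cite{TT}, it
is understood to be compact and connected, and we take it to be embedded. For a
parallel normal field $u$ we call $\tM_u:=\exp(u(\tM))$ a {\it leaf}, and a
{\it focal manifold} if its dimension is less than that of $\tM$. We use one
result about equifocal submanifolds, which is also the starting point of
\cite{Br} (see \cite{TT}, Theorems 1.6 and 1.8):
\begin{quote}
(F)\quad {\it The leaves are embedded submanifolds, and any two of them are equal
or disjoint.}
\end{quote}

The groups of \cite{Br} are defined as follows. Let $\tR_q$ be the curvature
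tensor $R$ of $N$, restricted and projected to $\bot_qM$. Let $\|_0^1c$ denote
normal parallel transport along a curve $c$ in $M$, and let $\phi_p^{\ast}$ be
the identity component of the normal holonomy group. Let $\hat R_p$ be the set
of tensors on $\bot_pM$ obtained by pulling back $\tR_{c(1)}$ with $\|_0^1c$,
where $c(0)=p$. We consider three connected Lie subgroups
$W_p\subset G_p\subset\hG_p$ of $SO(\bot_pM)$.
\begin{itemize}
\item The Lie algebra of $W_p$ is generated by the operators $\tR_p(x,y)$.
\item The Lie algebra ${\cal L}_p$ of $G_p$ is generated by the operators
$\bar R(x,y)$, $\bar R\in\hat R_p$.
\item $\hG_p$ is generated by $G_p$ and $\phi^{\ast}_p|V_0$. Here $V_0$ is the
fixed space of $G_p$, and $\phi^{\ast}_p|V_0$ is extended by the identity on
$V_0^{\bot}$.
\end{itemize}
For $\xi\in\bot_pM$ put
$B_{\xi}:=\{(\|_0^1c)\,g\xi\ |\ g\in\hG_p,\ c:[0,1]\to M,\ c(0)=p\}$.

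\head{Theorem}{\it Let $\tM\subset N$ be as above, $M$ a focal manifold and
$p\in M$. Then $W_p$ and $\hG_p$ act polarly on $\bot_pM$, with the same orbits.
For every $\xi\in\bot_pM$ the set $\exp(B_{\xi})$ is the leaf through
$\exp\xi$. In particular, $\exp(B_{\xi})=\tM$ whenever $\exp\xi\in\tM$.}
\medskip

This contains the main theorem of \cite{Br} (the first Theorem of the
introduction there, and Theorem 6.1). The original proof uses Simons' theorem on
holonomy systems \cite{Sim} and Olmos' normal holonomy argument \cite{Ol1}. It
also uses two further theorems of \cite{TT}, namely that the slices are
isoparametric and that the normal flats are compact tori, and it requires a
rigidity theorem for smooth families of tori. None of these is needed here.

We lift $\tM$ to $\bot M$ and find the tangent spaces of the lift by counting
dimensions. This shows at once that the lift is invariant under parallel
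transport and under $W_p$. If $W_p$ were not locally transitive on its fibre,
then along some normal geodesic the leaves would have normal curvature $-1/t$ in
a parallel direction. This is incompatible with recurrence.

The recurrence argument is adapted from Tapp \cite{Ta}, who used it to bound
holonomy Jacobi fields of Riemannian submersions from compact Lie groups. For
closed normal geodesics there are related arguments in \cite{LR}, Lemma 4.2, and
\cite{Wi}, Lemma 3.1. From \cite{Br} we keep the observations that parallel
transport and the operators $\tR_p(x,y)$ are tangent to the lift, and that a
vector normal to $W_p\rho$ at $\rho$ commutes with $\rho$.

For completeness we also prove the characterization of focal manifolds given in
\cite{Br}. A linear isometry between normal spaces of $M$ {\it preserves the
focal structure} if it preserves $m$.

\head{Lemma}{\it In the situation of the Theorem, the focal structure of $M$ is
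preserved by $\hG_p$ and by normal parallel transport.}

\head{Converse}{\it Let $M$ be simply connected and immersed in a symmetric space
whose sectional curvature does not change sign. Suppose that $\exp^{\bot}$ is a
local diffeomorphism on the vectors of length less than $\varepsilon$, and let
$\xi$ be such a vector in a principal orbit of $\hG_p$. Then $\exp|B_{\xi}$ is an
immersion with abelian and globally flat normal bundle, and $M$ is the set of end
points of one of its parallel normal fields. The immersion is equifocal if
$\hG_p$ and normal parallel transport preserve the focal structure of $M$.}
\medskip

Section 2 contains two standard computations. Section 3 describes the lift,
section 4 gives the recurrence argument, and section 5 completes the proof of the
Theorem. The Lemma and the Converse are treated in section 6, on which the
Theorem does not depend.

\section{Preliminaries}

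Let $N$ be a symmetric space whose sectional curvature does not change sign. On
each irreducible factor, $\langle R(a,b)b,a\rangle$ is a nonzero multiple of
$\|[a,b]\|^2$, and these multiples all have the same sign. Hence
\begin{equation}\label{zero}
\langle R(a,b)b,a\rangle=0\quad\Longrightarrow\quad R(a,b)=0 .
\end{equation}
So a subspace $A\subset T_qN$ is tangent to a flat if and only if $R(A,A)=0$. We
then call $A$ {\it abelian}, and $\exp|A$ is a totally geodesic isometric
immersion.

For an immersed submanifold $M$ and $\rho\in\bot_qM$ we identify
$T_{\rho}(\bot M)$ with $T_qM\oplus\bot_qM$ by means of the normal connection.

\begin{lemma}\label{gauss}
Let $\rho,b\in\bot_qM$ with $R(b,\rho)=0$, and extend $b$ to a parallel field
$b(t)$ along $\gamma(t)=\exp(t\rho)$. Then, for all
$(x,v)\in T_qM\oplus\bot_qM$,
\[ \exp^{\bot}_{\ast|\rho}(0,b)=b(1),\qquad
\langle\exp^{\bot}_{\ast|\rho}(x,v),b(1)\rangle=\langle v,b\rangle .\]
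\end{lemma}

\begin{proof}
We have $\exp^{\bot}_{\ast|\rho}(x,v)=J(1)$ for a Jacobi field $J$ with $J(0)=x$
and $J'(0)-v\in T_qM$. Since $R$ is parallel, $R(b(t),\dot\gamma(t))=0$ for all
$t$. Thus $tb(t)$ is a Jacobi field and $\langle J,b\rangle''=0$, so that
$\langle J(t),b(t)\rangle=t\langle v,b\rangle$.
\end{proof}

Let $L$ be a manifold, $P$ a Euclidean vector space and $F:L\times P\to N$ a
smooth map. For $u,a\in P$ we write $F_u:=F(\cdot,u)$ and
$\partial_a:=F_{\ast}(0,a)$.

\begin{lemma}\label{flats}
Suppose that each $F(z,\cdot)$ is a totally geodesic isometric immersion and that
$F_{\ast}X\perp\partial_a$ for all $X$ tangent to $L$ and all $a\in P$. Then
\begin{align}
\exp(\partial_a(z,u))&=F(z,u+a),\label{end}\\
\langle\nabla_X\partial_a,\partial_b\rangle&=0.\label{par}
\end{align}
\end{lemma}

\begin{proof}
The curve $t\mapsto F(z,u+ta)$ is a geodesic, and
$\langle\nabla_X\partial_a,\partial_b\rangle
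=\langle\nabla_aF_{\ast}X,\partial_b\rangle
=-\langle F_{\ast}X,\nabla_a\partial_b\rangle=0$.
\end{proof}

For example, let $L$ be immersed with abelian and globally flat normal bundle, let
$P$ be the space of its parallel normal fields, and let $F(z,u):=\exp u(z)$.
Lemma \ref{gauss} shows that Lemma \ref{flats} applies, and that
\begin{equation}\label{nullity}
m(u(z))=\dim\ker(F_u)_{\ast|z}.
\end{equation}

\section{The tube $B$}

In sections 3 to 5 we are in the situation of the Theorem, and $P$, $F$ are those
of the last example for $L=\tM$. By (\ref{nullity}) each $F_u$ has constant rank,
so it is a submersion onto the leaf $\tM_u$. Therefore the vectors
$\partial_a(z,u)$ are normal to this leaf.

Fix $u$ with $M=\tM_u$ and put $\sigma:=F_u:\tM\to M$. For $z\in\tM$ define
\[ I_z:P\to\bot_{\sigma(z)}M,\quad I_za:=\partial_a(z,u),\qquad
A_z:=I_z(P),\qquad \eta(z):=-I_zu .\]
Thus $I_z$ is a linear isometry onto the abelian subspace $A_z$, and
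$\eta(z)\in A_z$. By (\ref{end}) we have $\exp\eta(z)=z$. Hence $\eta$ embeds
$\tM$ onto a compact submanifold $B$ of $\bot M$.

\begin{lemma}\label{tangent}
Let $q=\sigma(z)$ and let $A_z^{\bot}$ be the orthogonal complement of $A_z$ in
$\bot_qM$. Then
\[ T_{\eta(z)}B=T_qM\oplus A_z^{\bot}.\]
In particular, the fibre $B_q:=B\cap\bot_qM$ is a compact submanifold of
$\bot_qM$ whose normal space at $\eta(z)$ is $A_z$.
\end{lemma}

\begin{proof}
By (\ref{par}), $\eta_{\ast}X=(\sigma_{\ast}X,\nabla^{\bot}_X\eta)$ belongs to the
right hand side. Both sides have dimension $\dim N-\dim P$.
\end{proof}

\begin{definition}{\rm
A linear isometry $\psi:\bot_pM\to\bot_qM$ is {\it admissible} if
\[ \{\psi I_z\ |\ \sigma(z)=p\}=\{I_{y}\ |\ \sigma(y)=q\}.\]}
\end{definition}

Since $\eta$ is injective, an admissible map satisfies
\begin{equation}\label{rigid}
\psi\eta(z)=\eta(y)\quad\Longleftrightarrow\quad\psi I_z=I_{y}.
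\end{equation}
Compositions and inverses of admissible maps are admissible. The admissible maps
of $\bot_qM$ to itself form a closed subgroup of $O(\bot_qM)$ which preserves
$B_q$. Let $H_q$ be its identity component.

\begin{lemma}\label{adm}
Normal parallel transport is admissible, and $W_q\subset H_q$ for all $q$.
Consequently $G_p$ and $\phi_p^{\ast}$ are contained in $H_p$.
\end{lemma}

\begin{proof}
We treat two cases together. Either $c$ is a smooth curve in $M$, $T=0$ and
$\psi_s=\|_0^sc$; or $c\equiv q$, $T=\tR_q(x,y)$ and $\psi_s=e^{sT}$. In both
cases $TA_z\perp A_z$ for $z$ over $c$, because
$\langle R(x,y)v,w\rangle=\langle R(v,w)x,y\rangle=0$ for $v,w\in A_z$.

The curves $\rho(s)=\psi_s\rho(0)$ are the lifts of $c$ which solve
$\dot\rho=(\dot c,T\rho)$. By Lemma \ref{tangent} the right hand side is tangent
to $B$ whenever $\rho\in B$. As $B$ is compact, $\psi_s$ maps $B_{c(0)}$ onto
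$B_{c(s)}$. Write $\psi_s\eta(z)=\eta(z_s)$. The isometry $\psi_s$ takes the
normal space $A_z$ to the normal space $A_{z_s}$. So for $a\in P$ we have
$\psi_sI_za=I_{z_s}a_s$ with a smooth curve $a_s$ in $P$. Covariant
differentiation gives
\[ TI_{z_s}a_s=I_{z_s}\dot a_s+\nabla^{\bot}_{\dot z_s}\partial_{a_s}.\]
The left hand side is perpendicular to $A_{z_s}$, and by (\ref{par}) so is the
last term. Hence $\dot a_s=0$, that is, $\psi_sI_z=I_{z_s}$.
\end{proof}

\section{A recurrent normal geodesic}

\begin{lemma}\label{trans}
Each connected component of $B_q$ is an orbit of $W_q$.
\end{lemma}

\begin{proof}
The connected group $W_q$ preserves $B_q$, so it suffices to show that its orbits
are open in $B_q$. Let $\rho=\eta(z)\in B_q$ and let $v\in T_{\rho}B_q$ be
perpendicular to $W_q\rho$. We must show that $v=0$.

Since $\tR_q(v,\rho)\rho$ is tangent to $W_q\rho$, we have
$\langle R(v,\rho)\rho,v\rangle=0$, and so $R(v,\rho)=0$ by (\ref{zero}). Let
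$v(t)$ be the parallel extension of $v$ along $\gamma(t)=\exp(t\rho)$. Choose a
curve $\eta(z_s)$ in $B_q$ with $z_0=z$ and initial velocity $v$, and put
\[ f(s,t):=\exp(t\eta(z_s))=F(z_s,(1-t)u).\]
The Jacobi field of this variation is $f_s(0,t)=tv(t)$. For fixed $t$ the curve
$f(\cdot,t)$ lies in a leaf, and $f_t=-\partial_u$ is normal to that leaf. Let
$\alpha$ denote the second fundamental form of the leaves. At $s=0$ we get
\[ \langle\alpha(f_s,f_s),f_t\rangle=-\langle f_s,\nabla_sf_t\rangle
=-\langle f_s,\nabla_tf_s\rangle=-t\|v\|^2,\]
and therefore
\begin{equation}\label{decay}
\langle\alpha(v(t),v(t)),\dot\gamma(t)\rangle=-\frac{\|v\|^2}{t}\qquad(t>0).
\end{equation}

The transvections $g_t$ along $\gamma$ form a one-parameter subgroup of the
compact isometry group of $N$. So there are $t_n\to\infty$ with
$g_{t_n}\to\mathrm{id}$. As transvections induce parallel transport along
$\gamma$, it follows that
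\[ v(1+t_n)\to v(1),\qquad\dot\gamma(1+t_n)\to\dot\gamma(1).\]
The limits are based at $\gamma(1)=z\in\tM$. For small $\delta$, the map $F$ is a
diffeomorphism of $\tM\times\{\|a\|<\delta\}$ onto a neighbourhood $U$ of $\tM$.
By (F), every leaf which meets $U$ is one of the $\tM_a$ with $\|a\|<\delta$.
These form a smooth foliation of $U$, so $\alpha$ is continuous on $U$. Now
(\ref{decay}) gives $\|v\|^2=\lim\|v\|^2/(1+t_n)=0$.
\end{proof}

\section{Reconstruction of the leaves}

\begin{lemma}\label{polar}
The groups $W_p\subset\hG_p\subset H_p$ have the same orbits in $\bot_pM$. They
act polarly, and $A_z$ is a section for every $z\in\sigma^{-1}(p)$.
\end{lemma}

\begin{proof}
Let $\xi\in\bot_pM$. The function $\langle\xi,\cdot\rangle$ attains a maximum on
the component $W_p\eta(z)$ of $B_p$, say at $w\eta(z)$. Then $\xi$ lies in the
normal space $wA_z$. So $A_z$ meets every orbit of $W_p$. A curve in such an
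orbit which starts at $I_za$ has the form $w_sI_za=I_{z_s}a$ with $z_0=z$. By
(\ref{par}) its initial velocity is perpendicular to $A_z$. Thus $A_z$ is a
section.

For $h\in H_p$, Lemma \ref{trans} gives $w\in W_p$ with $h\eta(z)=w\eta(z)$. By
(\ref{rigid}), $h=w$ on $A_z$. Hence $H_p$ and $W_p$ have the same orbits. In
particular $\phi_p^{\ast}\subset H_p$ fixes $V_0$ pointwise, and so
$\hG_p=G_p\subset H_p$.
\end{proof}

\begin{theorem}\label{main}
For every $\xi\in\bot_pM$ the set $\exp(B_{\xi})$ is the leaf through $\exp\xi$.
If $\exp\xi\in\tM$, then $\exp(B_{\xi})=\tM$.
\end{theorem}

\begin{proof}
By Lemma \ref{polar} we can write $\xi=I_za$ with $\sigma(z)=p$ and $a\in P$. We
claim that
\[ B_{\xi}=\{I_ya\ |\ y\in\tM\}.\]
The inclusion $\subset$ holds because the maps $(\|_0^1c)g$ with $g\in\hG_p$ are
admissible. Conversely, join $z$ to $y$ by a curve $z_s$ in $\tM$ and put
$c(s):=\sigma(z_s)$. Then $(\|_0^sc)^{-1}\eta(z_s)$ is a curve in $B_p$ which
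starts at $\eta(z)$. By Lemma \ref{trans}, $\eta(y)=(\|_0^1c)w\eta(z)$ for some
$w\in W_p$. Now (\ref{rigid}) gives $I_ya=(\|_0^1c)w\xi$, which proves the claim.

By (\ref{end}), $\exp(B_{\xi})=\tM_{u+a}$. This leaf contains $\exp\xi$, and by
(F) no other leaf does.
\end{proof}

Lemma \ref{polar} and Theorem \ref{main} prove the Theorem of the introduction.

\head{Examples}
\begin{enumerate}
\item If $M=\{p\}$, then $W_p$ is the connected isotropy group of $N$ at $p$. So
$\tM$ is an isotropy orbit, which is Theorem 6.2 of \cite{Br}.
\item The proof uses only (F) and the compactness of the symmetric space $N$. It
therefore covers the diagonal action of $SO(3)$ on a product of two round
$2$-spheres of arbitrary radii, whose normal geodesics need not be closed (see
the introduction of \cite{HLO}).
\item Concentric spheres in Euclidean space satisfy (F), but $\hG_p$ is trivial
at the centre. Here section 3 remains valid, while Lemma \ref{trans} and the
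Theorem fail.
\end{enumerate}

\head{Remark}Section 6 of \cite{Br} takes $\tM$ to be complete and embedded, and
quotes (F) from \cite{TT}. These properties force compactness, so our convention
loses nothing. Indeed, the focal distances are bounded away from zero, so the
second fundamental form is bounded. Hence, for small $\delta$, the boundary of
the intrinsic $\delta$-ball about any $z\in\tM$ has distance more than $\delta/2$
from $z$ in $N$. Let $x\in\tM$ with $d_N(x,z)<\delta/4$. A point $y$ of that ball
nearest to $x$ is interior, so $x=F(y,a)$ with $\|a\|<\delta$. Then $\tM_a=\tM$
by (F). For small $\delta$ this implies $a=0$, because $\tM$ is embedded. Thus $x$
lies in the ball, and finitely many such balls cover $\tM$.

\section{Characterization of focal manifolds}

\subsection{Focal multiplicities}

Let $M$ and $N$ be as in section 2 and let $\rho\in\bot_qM$. Let
$U\subset\bot_qM$ be a subspace which contains all vectors $\tR_q(x,y)\rho$. By
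(\ref{zero}), every normal vector $b\perp U$ satisfies $R(b,\rho)=0$. So Lemma
\ref{gauss} shows that the kernel of $\exp^{\bot}_{\ast|\rho}$ lies in
$T_qM\oplus U$ (this is the argument of \cite{Br}, Lemma 4.3). Therefore
\begin{equation}\label{mult}
m(\rho)=\dim M+\dim U-\dim\exp^{\bot}_{\ast|\rho}(T_qM\oplus U).
\end{equation}
The following statement contains the Lemma of the introduction.

\begin{lemma}
In the situation of the Theorem, admissible maps preserve the focal structure of
$M$.
\end{lemma}

\begin{proof}
Let $\rho=I_za\in\bot_qM$ and $U:=T_{\rho}(H_q\rho)$. By Lemmas \ref{tangent} and
\ref{trans}, $T_z\tM$ is spanned by the velocities of curves $z_s$ with
$\eta(z_s)=\psi_s\eta(z)$, where $\psi_s$ is a parallel transport or a curve in
$H_q$. Along these curves $I_{z_s}a=\psi_s\rho$. So the differential of
$y\mapsto I_ya$ at $z$ has image $T_qM\oplus U$. Now (\ref{end}) and (\ref{mult})
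give
\[ m(\rho)=\dim M+\dim(H_q\rho)-\dim\tM_{u+a}.\]
An admissible map conjugates the groups $H_q$ and does not change $a$.
\end{proof}

\subsection{The group $\hG_p$ of an arbitrary submanifold}

From now on $M$, $N$ and $\xi$ are as in the Converse. Let $\hg$ and
$\mathfrak h$ be the Lie algebras of $\hG_p$ and $\phi_p^{\ast}$. Let $\Psi$ be
the set of maps $(\|_0^1c)g$ with $c(0)=p$ and $g\in\hG_p$. By construction, such
a map conjugates $\hG_p$ to $\hG_{c(1)}$.

\begin{lemma}\label{hol}
$\hg={\cal L}_p+\mathfrak h$.
\end{lemma}

\begin{proof}
Let $Y\in\mathfrak h$, and let $Z$ be its component perpendicular to ${\cal L}_p$
in $\mathfrak{so}(\bot_pM)$. Since $Y$ normalizes ${\cal L}_p$, we have
$[Z,{\cal L}_p]\subset{\cal L}_p\cap{\cal L}_p^{\bot}=0$. Let $\bar R\in\hat R_p$
have Ricci operator $Q$, and let $(e_i)$ be an orthonormal basis of $\bot_pM$. The
Bianchi identity gives
\begin{align*}
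0=\sum_i\langle\bar R(x,y)e_i,Ze_i\rangle
&=\sum_i\langle\bar R(e_i,x)Zy-\bar R(e_i,y)Zx,e_i\rangle\\
&=\langle x,(QZ+ZQ)y\rangle .
\end{align*}
So $Z$ maps the $\lambda$-eigenspace of $Q$ into the $(-\lambda)$-eigenspace. As
$Q$ is semidefinite, $QZ=0$. By (\ref{zero}), $Qx=0$ implies $\bar R(e_i,x)=0$ for
all $i$, and hence $\bar R(\cdot,\cdot)x=0$. Since $\bar R$ was arbitrary, $Z$
takes values in $V_0$. Thus $Z$ vanishes on $V_0^{\bot}$ and equals $Y$ on $V_0$.
In other words, $Y$ and $Y|V_0$ differ by an element of ${\cal L}_p$.
\end{proof}

Let $A\subset\bot_pM$ be the normal space of $\hG_p\xi$ at $\xi$; it contains
$\xi$. As the orbit is principal, the isotropy group $(\hG_p)_{\xi}$ acts
trivially on $A$. This is the only property of principal orbits that we use.

\begin{lemma}\label{section}
The space $\psi A$ is abelian for all $\psi\in\Psi$, and $\hg A\perp A$.
\end{lemma}

\begin{proof}
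Let $a,b\in A$. Since $a\perp\tR_p(a,\xi)\xi$, we have $R(a,\xi)=0$ by
(\ref{zero}), and likewise $R(b,\xi)=0$. By the Bianchi identity, the element
$\tR_p(a,b)$ of $\hg$ annihilates $\xi$. Hence it annihilates $A$, and
$R(a,b)=0$ by (\ref{zero}).

Let $S$ be the shape operator and $R^{\bot}$ the normal curvature tensor of $M$.
The operators $R^{\bot}(X,Y)$ lie in $\mathfrak h\subset\hg$. For normal vectors
with $R(v,w)=0$ the Ricci equation reads
$\langle R^{\bot}(X,Y)v,w\rangle=\langle[S_v,S_w]X,Y\rangle$. So $S_{\xi}$
commutes with $S_a$ and $S_b$, and hence with $\Omega:=[S_a,S_b]$. Put
$T:=\sum_jR^{\bot}(X_j,\Omega X_j)\in\hg$, where $(X_j)$ is an orthonormal basis
of $T_pM$. Then
\[ \langle Tv,w\rangle=-\mathrm{tr}(\Omega[S_v,S_w])\qquad
\mbox{whenever }R(v,w)=0.\]
For $v=\xi$ the trace vanishes. So $T\xi$ is perpendicular to the kernel of the
selfadjoint map $w\mapsto\tR_p(w,\xi)\xi$, and $T\xi=\tR_p(x,\xi)\xi$ for some
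$x\in\bot_pM$. Now $T-\tR_p(x,\xi)$ annihilates $\xi$, hence also $A$. Therefore
\[ \|\Omega\|^2=\langle Ta,b\rangle=\langle R(x,\xi)a,b\rangle=0 ,\]
and so $R^{\bot}(X,Y)A\perp A$.

The same reasoning applies to $\psi\xi$ and $\psi A$ for every $\psi\in\Psi$. Thus
$\psi A$ is abelian, and all operators $\psi^{-1}\tR(x,y)\psi$ and
$\psi^{-1}R^{\bot}(X,Y)\psi$ map $A$ into $A^{\bot}$. Their span is invariant
under $\hG_p$, so it is an ideal of $\hg$. It contains the generators of
${\cal L}_p$. It also contains $\mathfrak h$, which by the Ambrose--Singer theorem
is spanned by the parallel translates of the operators $R^{\bot}(X,Y)$. By Lemma
\ref{hol} the span is $\hg$.
\end{proof}

\subsection{Proof of the Converse}

Since $M$ is simply connected, Lemma \ref{hol} shows that $\hG_p$ contains the
normal holonomy group. So $\Psi$ is a principal $\hG_p$-bundle over $M$, invariant
under parallel transport, and $B_{\xi}=\Psi/(\hG_p)_{\xi}$. For $a\in A$ the map
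$B_{\xi}\to\bot M$, $\psi\xi\mapsto\psi a$, is well defined. At a point over $q$
its differential has image $T_qM\oplus\psi(\hg a)$. By Lemmas \ref{section} and
\ref{gauss}, the map
\[ F:B_{\xi}\times A\to N,\qquad F(\psi\xi,a):=\exp(\psi a),\]
satisfies the hypotheses of Lemma \ref{flats}.

As $\|\xi\|<\varepsilon$, the map $F_{\xi}=\exp|B_{\xi}$ is an immersion of
codimension $\dim A$. Its normal spaces therefore consist of the vectors
$\partial_a$, and they are abelian. By (\ref{par}) the $\partial_a$ are globally
defined parallel normal fields. By (\ref{end}) the end point map of $\partial_a$
is $F_{\xi+a}$, which for $a=-\xi$ is the projection onto $M$. By (\ref{mult}) its
rank at $\psi\xi$ is
\[ \dim M+\dim\hg(\xi+a)-m(\psi(\xi+a)).\]
If all $\psi\in\Psi$ preserve the focal structure, this rank is constant, and
$F_{\xi}$ is equifocal by (\ref{nullity}).\hfill $q.e.d.$

\head{Remark}The Euclidean model for the Theorem is the Homogeneous Slice Theorem
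of Heintze, Olmos and Thorbergsson \cite{HOT}. Heintze and Liu \cite{HL} extended
it to Hilbert space, and Christ \cite{Ch} used their work to prove the homogeneity
of irreducible equifocal submanifolds of codimension at least two. These results
lie much deeper and exclude hypersurfaces, whereas the proof above is the same in
every codimension.

Several of our auxiliary steps have earlier counterparts. Lemma \ref{flats} is
close to \cite{HLO}, Proposition 2.2, and the part of Lemma \ref{adm} about
parallel transport is close to \cite{HL}, Proposition 1.1 and Lemma 1.3. In
section 6 the parallel fields are those of \cite{Br}, Lemma 4.2, and the operator
$T$ is essentially Olmos' adapted normal curvature tensor \cite{Ol1}. The idea of
applying the Bianchi identity to the normal space of an orbit comes from the study
of holonomy systems, see \cite{Sim} and \cite{Ol2}.

\end{document}
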